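\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Exact asymptotics of the transport-time distribution in a disordered wire with any number of channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transport time $\tau_t=T\tau_\phi$, the product of the transmission and the Wigner delay time, is studied for a long $M$-channel chain of scatterers of arbitrary strength joined by randomly mixing links. We prove that $\Prob(\tau_t>\tau)\simeq K\av{T^{1/3}}\tau^{-1/3}$ in an exponentially wide window, and determine $K$ and the profile of both edges of the window. This establishes the $4/3$ law proposed by Bolton-Heaton {\it et al.} for one channel and weak disorder, and corrects its amplitude by a factor exponential in the length. The law holds for every $M$, also for the intensity-weighted delay in a single speckle. For weak scattering in one channel the amplitude is found in closed form.
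\end{abstract}

\maketitle

The static transport properties of phase-coherent wires are by now well understood. In a wire whose length $L$ exceeds the localization length $\xi$, the transmission $T$ is close to log-normal \cite{Anderson80,Beenakker97}, and its rare large values come from resonances with localized states \cite{Azbel83}. The same resonances control the Wigner delay time. For a wire with $M$ channels and scattering matrix $S(E)$ we define it by
\begin{equation}
\tau_\phi=\tfrac12\Tr Q,\qquad Q=-iS^\dagger\partial S,\qquad \partial=d/dE,\qquad \hbar=1 .
\end{equation}
For $M=1$ this is the energy derivative of the transmission phase. Much is known about delays in reflection \cite{Texier99,Texier16,Grabsch20,Fyodorov26}. In transmission, Schomerus \cite{Schomerus01} obtained the $L\to\infty$ distribution of the unweighted delay, exactly for $M=1$ and approximately for $M>1$.

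Less is known about the transport time $\tau_t=T\tau_\phi$, which depends on the correlation between transmission and delay. Bolton-Heaton, Lambert, Falko, Prigodin and Epstein \cite{BH99} related it to the low-frequency ac response. For $M=1$ and weak disorder, a saddle-point estimate in a single-resonance model led them to the density
\begin{equation}
P(\tau_t)\sim e^{-z/2}\,\tau_t^{-4/3},\qquad -2z/3<\ln\tau_t<z/3,\qquad z=L/\xi=-\tfrac12\av{\ln T},
\label{old}
\end{equation}
in units of the scattering time. Their simulations supported the exponent. Weighted delays have since been measured for localized microwaves \cite{Chabanov01}. Beenakker \cite{Beenakker00} pointed out that the counterpart of Eq.~(\ref{old}) for $M>1$ was unknown. We know of no later answer, and of no derivation of Eq.~(\ref{old}) from a microscopic model.

Here we solve both problems for the chain defined below. Let $t$ be the transmission matrix and $\|\cdot\|$ the Hilbert--Schmidt norm, so that $T=\|t\|^2$. Let $P_L$ and $P_R$ project on nonempty sets of incident and detected modes, and put
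\begin{equation}
I=\|P_RtP_L\|^2,\qquad W=\operatorname{Im}\Tr(P_Lt^\dagger P_R\,\partial t).
\end{equation}
If all modes are kept, $I=T$. For one pair of modes, $W=|t_{ij}|^2\,\partial\arg t_{ij}$ is the weighted delay of Refs.~\cite{Chabanov01,Beenakker00}. For $M=1$, $W=\tau_t$.

We treat the whole family $I^a\tau_\phi$ with $a>0$, and set
\[
q=\frac1{1+2a},\qquad p=aq=\frac{1-q}2 .
\]
For $N$ scatterers and $0<s<\frac12$, the moment $\av{T^s}$ will be shown to decay as $e^{-\kappa(s)N}$, with $\mu=\kappa'(p)>0$ and $\sigma^2=-\kappa''(p)>0$. Our main result is that, as $N\to\infty$ at fixed $M$ and fixed disorder,
\begin{equation}
\Prob(I^a\tau_\phi>\tau)=K\av{I^p}\,\tau^{-q}\left[\Phi\!\left(\frac{\mu N-\max(2u,-u/a)}{\sigma\sqrt N}\right)+o(1)\right],\qquad u=\ln\tau,
\label{main}
\end{equation}
uniformly in $\tau>0$. Here $\Phi$ is the standard normal distribution function. The constant $K\in(0,\infty)$ is given in Eq.~(\ref{K}) and does not depend on $P_L$ or $P_R$.

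For $a=1$ one has $p=q=1/3$. On logarithmic bins of any fixed width, Eq.~(\ref{main}) then gives
\begin{equation}
P(\tau_t)\simeq\tfrac13K\av{T^{1/3}}\,\tau_t^{-4/3},\qquad -\mu N<\ln\tau_t<\mu N/2,
\label{body}
\end{equation}
at distances $\gg\sqrt N$ from the ends of this interval. For $a=1$, any fixed $\mu'<\mu$ and $u\ge-\mu'N$, we also prove that
\begin{equation}
\Prob(W>\tau)=\Prob(I\tau_\phi>\tau)+o(\av{I^{1/3}}\tau^{-1/3}),\qquad
\Prob(W<-\tau)=o(\av{I^{1/3}}\tau^{-1/3}).
\label{Wlaw}
\end{equation}
Thus the exponent $4/3$ holds for any number of modes, and only positive delays contribute at this order. Finally, for one channel with uniform phases and weak scatterers, the law inside the window becomes
\begin{equation}
\Prob(\tau_t>\tau)\simeq\left[\frac{\Gamma(2/3)}{\Gamma(1/3)}\right]^2e^{-\kappa(1/3)N}\left(\frac{4\tau_\xi}{\tau}\right)^{1/3},\qquad \kappa(1/3)N\simeq\frac{4z}9,
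\label{weak}
\end{equation}
where $\tau_\xi=\xi/v_F$ and $v_F$ is the velocity. The exponent and window in Eq.~(\ref{old}) are therefore correct, while its amplitude is too small by the factor $e^{z/18}$.

One Breit--Wigner resonance, with partial widths $\gamma_{1,2}$ and total width $\gamma$, suggests why the power $1/3$ is special. There $\tau_t\propto\gamma_1\gamma_2\gamma/[(E-E_0)^2+\gamma^2]^2$, so that $\int\tau_t^{1/3}dE\propto(\gamma_1\gamma_2)^{1/3}$. The product $\gamma_1\gamma_2$ is of the order of the off-resonant transmission wherever the state lies, so all depths contribute equally to this moment. This picture is only motivation. In the proof we cut the chain exactly at one link, derive a limit theorem for the two segments, integrate over the link, and sum over its position. Below, $C$ and $c$ denote positive constants independent of $N$ and $\tau$, and $\asymp$ means equality up to such factors.

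The chain consists of scatterers $1,\dots,N$ alternating with reflectionless links $0,\dots,N$. All elements are independent, those of each kind are identically distributed, and time-reversal symmetry holds. We make two assumptions.

(i) A scatterer has a symmetric unitary scattering matrix, with $\|t^{-1}\|\le C$ and $0\le Q\le C$. Its reflection matrix is nonzero with positive probability.

(ii) A link transmits by $U\in\mathrm U(M)$ to the right and by $U^T$ to the left, and $H=-iU^\dagger\partial U>0$. The law of $(U,H)$ is $m(U,dH)\,dU$, where $dU$ is the Haar measure. The total mass of $m(U,\cdot)$ lies between two positive constants, $\int\|H\|\,m(U,dH)\le C$, and $m$ is weakly continuous in $U$ outside a null set.

For $M=1$ this includes the chain simulated in Ref.~\cite{BH99}, at any strength and positive energy. That chain has repulsive delta scatterers and $U=e^{ik\ell}$, with exponentially distributed spacings $\ell$. For $M>1$ the assumptions include isotropic mode mixing but do not require it.

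We begin with exact relations at a cut. The incoming and outgoing amplitudes of an element $e$ obey
$\psi_{\rm out}^\dagger\partial\psi_{\rm out}-\psi_{\rm in}^\dagger\partial\psi_{\rm in}=i\psi_{\rm in}^\dagger Q_e\psi_{\rm in}$.
Summation over the elements gives $Q=\sum_e\Psi_e^\dagger Q_e\Psi_e$, where $\Psi_e$ maps the waves incident on the chain to those incident on $e$. Hence $\tau_\phi=\sum_{n=0}^Nw_n$, where $w_n\ge0$ is the contribution of link $n$ together with scatterer $n$ (of the link alone if $n=0$).

Link $n$ separates a left segment $A$ from a right segment $B$. Let $r_{A,B}$ be their reflection matrices seen from the link, $t_{A,B}$ their transmission matrices from the leads to the link, and $T_{A,B}=\|t_{A,B}\|^2$. Then
\begin{equation}
t=t_B^TU(1-R)^{-1}t_A,\qquad R=r_AU^Tr_BU .
\label{cut}
\end{equation}
For incident waves $\psi_{L,R}$, the amplitude leaving $A$ is $\alpha=(1-R)^{-1}(t_A\psi_L+r_AU^Tt_B\psi_R)$. Summing over the $2M$ incident modes and using unitarity, we find
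\[
\sum\alpha\alpha^\dagger=(1-R)^{-1}(1-RR^\dagger)(1-R^\dagger)^{-1}=(1-R)^{-1}+(1-R^\dagger)^{-1}-1 .
\]
In terms of the eigenvalues $z_j$ of $R$, the right-moving intensity is therefore
\begin{equation}
\rho=\sum_{j=1}^M\frac{1-|z_j|^2}{|1-z_j|^2},\qquad 1-|z_j|^2\le\Tr(1-RR^\dagger)\le T_A+T_B .
\label{rho}
\end{equation}
The left-moving intensity is the same. Since the transfer matrix of a scatterer is bounded,
\begin{equation}
w_n\le Ch_n\rho,\qquad h_n=1+\|H_n\|,\qquad I\le T\le\min(T_A,T_B)\,\rho .
\label{pointwise}
\end{equation}

Two averages over the link will be needed. Write $U=e^{i\theta}U_0$ with $\theta$ uniform. Each term of Eq.~(\ref{rho}) is then a Poisson kernel. It has mean one, and is at most $\pi^2(1-|z_j|^2)/(\arg z_j)^2$. With $g=\max(T_A,T_B)$, it follows for every $U_0$ that
\begin{equation}
\av{\rho}_\theta=M,\qquad \Prob_\theta(g\rho>y)\le Cg\min(y^{-1},y^{-1/2}).
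\label{tail}
\end{equation}
The second average is a fractional-moment bound, in the spirit of Ref.~\cite{AM93}. For any symmetric contractions $r_A$ and $r_B$,
\begin{equation}
\int dU\,|\Delta|^{-s}\le C_s,\qquad \Delta=\det(1-R),\qquad 0<s<1 .
\label{det}
\end{equation}
To see this, use the Takagi factorization and the invariance of $dU$ to make $r_A$ and $r_B$ diagonal. If their entries have modulus at most $\varrho<1$, the integral is subharmonic in each entry, so it is largest when all moduli equal $\varrho$. Then $R/\varrho^2$ has the eigenphases of the circular orthogonal ensemble (COE), whose joint density is bounded. The integral is thus at most $C(\int d\theta\,|1-\varrho^2e^{i\theta}|^{-s})^M\le C_s$. Fatou's lemma covers $\varrho=1$. In particular, Eq.~(\ref{cut}) and Cramer's rule give
\begin{equation}
\av{T^s}_{\rm link}\le C_s(T_AT_B)^s,\qquad 0<s<\tfrac12 .
\label{submult}
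\end{equation}

We next consider one segment of $n$ cells, counted from the lead, a cell being a link followed by a scatterer. Let $\tilde r_n$ and $r_n$ be its reflection matrices at the outer (lead) and inner ends, and let $Y_n=-\ln T_n$. Let $D_n$ be the inner diagonal block of its delay matrix $Q_n$, and $d_n$ the part of $D_n$ due to the last scatterer. We collect the data
\[
Z_n=(r_n,\Lambda_n,D_n,d_n,\iota_n),\qquad \Lambda_n=t_nt_n^\dagger/T_n,\qquad \iota_n=\|t_nP_L\|^2/T_n .
\]
Denote by $\mathbb P_p$ and $\mathbb E_p$ the probability and mean in the ensemble reweighted by $T_n^p/\av{T_n^p}$. We shall prove that
\begin{gather}
\av{T_n^s}\asymp e^{-\kappa(s)n}\quad(0<s<\tfrac12),\qquad \av{T_n^p}\,e^{\kappa(p)n}\to b>0,\label{S1}\\
\mathbb P_p(\Tr Q_n>n^C)\le C/n,\label{S2}\\
\mathbb P_p(y\le Y_n\le y+1)\le Cn^{-1/2}e^{-|y-\mu n|/\sqrt n},\label{S3}\\
\sigma\sqrt n\;\mathbb E_p[f_1(Y_n-y)f_2(Z_n)]-\Phi'\!\left(\frac{y-\mu n}{\sigma\sqrt n}\right)\int f_1\int f_2\,d\nu\to0 .\label{S4}
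\end{gather}
The last limit is uniform in $y$, for continuous $f_1$ of compact support and bounded continuous $f_2$. Under the probability measure $\nu$, the matrix $r$ is unitary with a law absolutely continuous with respect to the COE, and $\Lambda$ has rank one. The number $\iota$ is independent of the other data and is not identically zero. Related limit theorems for norms of random matrix products are given in Refs.~\cite{BM14,XGL19}. Here the delay matrix must be followed as well.

To prove these statements, close the outer end by an auxiliary mirror with symmetric unitary reflection matrix $\eta_0$. Let $\eta_k$ be the reflection matrix of the mirror together with the first $k$ cells. For any wave in the open segment, let $\alpha_k$ and $\beta_k$ be the amplitudes after cell $k$ that move away from and towards the lead. The scattering relations of cell $k$ give
\[
\alpha_k-\eta_k\beta_k=G_k(\alpha_{k-1}-\eta_{k-1}\beta_{k-1}),\qquad G_k=t^{(k)}(1-\eta_{k-1}\tilde r^{(k)})^{-1},
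\]
where $t^{(k)}$ and $\tilde r^{(k)}$ belong to that cell. By (i), $G_k$ and its inverse are bounded. The same calculation for the whole segment, with $\Pi_n=G_n\cdots G_1$, gives
\begin{equation}
t_n=\Pi_n(1-\eta_0\tilde r_n),\qquad r_n=\eta_n-\Pi_n\eta_0t_n^T .
\label{mirror}
\end{equation}

Time reversal, $(\alpha,\beta)\to(\bar\beta,\bar\alpha)$, implies $\eta_k\bar G_k=G_k\eta_{k-1}$. The cells therefore act, with $v\to Gv/\|Gv\|$, on the compact connected space of pairs $x=(\eta,v)$ such that $\|v\|=1$ and $\eta\bar v=v$. A link acts by $(\eta,v)\to(U\eta U^T,Uv)$. This action is transitive, because every pair equals $(\Omega\Omega^T,\Omega e_1)$ for some unitary $\Omega$. We draw $x_0=(\eta_0,v_0)$ from the invariant measure $dx$, so that $\eta_0$ belongs to the COE, and set $X_n=-\ln\|\Pi_nv_0\|^2$.

The mean $\av{e^{-sX_n}}$ is generated by a transfer kernel ${\cal K}_s(x,dx')$, which describes a scatterer and the following link with weight $\|Gv\|^{2s}$. For real $s$, assumption (ii) and transitivity give ${\cal K}_s\asymp dx'$. By the Perron--Frobenius theorem, ${\cal K}_s$ has a simple leading eigenvalue $e^{-\kappa(s)}$, analytic in $s$ and separated by a gap from the rest of the spectrum.

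We use the splitting method \cite{Nummelin78} to identify independent pieces of the chain. Since the density of $U$ exceeds some $c_0>0$, each link can be marked, independently with probability $c_0$, so that marked links are exactly Haar distributed. A marked link resets the state to $dx$. Thus ${\cal K}_s^2$ contains a term with both links marked,
\begin{equation}
c_0^2\,\av{\|Gv\|^{2s}}_x\;e(s)\,dx',\qquad e(s)=\int dx\,\av{\|Gv\|^{2s}}_x ,
\label{marked}
\end{equation}
where $\av{\cdot}_x$ averages over one scatterer at fixed $x$. For real $s$ this term is at least a fixed fraction of ${\cal K}_s^2$.

In the polar basis of a scatterer with reflection eigenvalues $R_j$, the choice $\eta=\operatorname{diag}(e^{i\theta_j})$, $v=e^{i\theta_j/2}e_j$ gives
\begin{equation}
\|Gv\|^2=\frac{1-R_j}{|1-\sqrt{R_j}\,e^{i\theta_j}|^2}.
\label{J}
\end{equation}
The support of $\ln\|Gv\|$ therefore contains an interval. Hence $|e(s+iy)|\le(1-cy^2)e(s)$ for real $s,y$ in any bounded set, and Eq.~(\ref{marked}) yields
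\begin{equation}
|{\cal K}_{s+iy}^2|\le(1-cy^2)\,{\cal K}_s^2 .
\label{char}
\end{equation}
In particular, $\kappa''<0$.

For $0<s<\frac12$, Eqs.~(\ref{mirror}) and (\ref{det}) show that $\av{T_n^s}\asymp\av{\|\Pi_n\|^{2s}}$. Averaging over $v_0$ shows that this is $\asymp\av{e^{-sX_n}}$, which proves the first part of Eq.~(\ref{S1}). Since $T_n\le M$, the function $\kappa$ is nondecreasing on $(0,\frac12)$, and strict concavity gives $\mu>0$.

To obtain Eq.~(\ref{S2}), cut the segment at link $j$. For small $s>0$, H\"older's inequality with Eqs.~(\ref{pointwise}), (\ref{tail}) and (\ref{submult}) gives $\av{T_n^pw_j^s}\le C\av{T_j^p}\av{T_{n-j}^p}$. Thus $\mathbb E_p(\Tr Q_n)^s\le Cn$, and Markov's inequality applies.

Now let $\mathbb P_*$ be the ensemble reweighted by $e^{-pX_n}$. By Eq.~(\ref{char}), the characteristic function of $X_n$ is at most $Ce^{-cny^2}$ for $|y|\le1$. Every unit interval therefore has probability at most $Cn^{-1/2}$. Applying this also with $p\pm n^{-1/2}$ in place of $p$, and expanding $\kappa$ to second order, we obtain
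\begin{equation}
\mathbb P_*(y\le X_n\le y+1)\le Cn^{-1/2}e^{-|y-\mu n|/\sqrt n}.
\label{Xlocal}
\end{equation}
Because ${\cal K}_p\asymp dx'$, two disjoint stretches of the segment are, up to a bounded factor in $\mathbb P_*$, independent and started from $dx$.

Long products are small and nearly of rank one under $\mathbb P_*$. Let $\Pi$ be a product of $k$ consecutive matrices $G$, with input vector $v$ and singular values $s_1\ge s_2\ge\cdots$ (we set $s_2=0$ if $M=1$). Then, for small $s>0$,
\begin{equation}
\mathbb E_*\,\varepsilon^s\le Ce^{-ck},\qquad \varepsilon=\|\Pi\|+s_2/\|\Pi v\| .
\label{contract}
\end{equation}
For the first term, $\mathbb E_*\|\Pi\|^s\le Ce^{-k[\kappa(p+s/2)-\kappa(p)]}$, which decays because $\mu>0$. The second term is at most $s_1s_2/\|\Pi v\|^2$, so it suffices to show that $\av{(s_1s_2)^p}\le Ce^{-[\kappa(p)+c]k}$.

To this end, carry along a second unit vector $v'\perp v$ with $\eta\bar v'=v'$. Links act transitively on these frames too, and $\av{(s_1s_2)^p}\asymp\av{\|\Pi v\wedge\Pi v'\|^p}$. Given the marks, this mean and $\av{\|\Pi v\|^{2p}}$ both factorize over the blocks between marked links. In each block the first factor is at most the second, by $\|\Pi v\wedge\Pi v'\|\le\|\Pi v\|\|\Pi v'\|$ and the Cauchy--Schwarz inequality. For a block of one scatterer the inequality is strict, by Eq.~(\ref{J}). We may therefore multiply the term (\ref{marked}) by a constant smaller than one. This reduces ${\cal K}_p^2$ by a factor $1-c$ and proves Eq.~(\ref{contract}).

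It remains to remove the mirror. The difference
\[
\lambda=Y_n-X_n=\ln\left(\|t_n(1-\eta_0\tilde r_n)^{-1}v_0\|^2/T_n\right)
\]
depends only on $x_0$ and on $O=(\tilde r_n,t_n^\dagger t_n/T_n)$. The latter lies in a compact set, consisting of a symmetric contraction and a density matrix. For every such $O$ there is an $x_0$ at which $1-\eta_0\tilde r$ is invertible and $\lambda$ is finite. By compactness there is a continuous $\chi(x_0,O)\ge0$, with compact support where these two conditions hold, such that $\int\chi\,dx_0=1$ for all $O$. For any observable $f$ of the segment,
\begin{equation}
\av{T_n^pf}=\av{e^{-pX_n}\,\chi e^{-p\lambda}f}.
\label{compare}
\end{equation}
Since $\chi$ is bounded and $|\lambda|\le C$ on its support, Eq.~(\ref{S3}) follows from Eq.~(\ref{Xlocal}).

Fix a small $c_1>0$. Call a segment $k$-regular if, for every $j\ge k$, the products of its first $j$ and of its last $j$ matrices have $\varepsilon\le e^{-c_1j}$, and the $j$th link from the inner end has $h\le e^{c_1j}$. Then
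\begin{equation}
\mathbb P_*(\text{not $k$-regular},\ |X_n-y|\le C)\le Ce^{-ck}/\sqrt n .
\label{irregular}
\end{equation}
Indeed, a violation at $j$ has probability at most $Ce^{-cj}$, by Eq.~(\ref{contract}) and (ii). For $j\le n/2$, Eq.~(\ref{Xlocal}) applied to the other half of the segment supplies the factor $n^{-1/2}$. For $j>n/2$, the exponential supplies it.

In a regular segment the two ends decouple, with errors that vanish as $k\to\infty$. At the outer end, adding cell $j+1$ changes $\tilde r_j$ by $O(\|\Pi_j\|^2)$ and $\Pi_j^\dagger\Pi_j/\|\Pi_j\|^2$ by $O(s_2/s_1)$. By Eq.~(\ref{mirror}) and uniform continuity, the weight $\chi e^{-p\lambda}$, and on its support $\lambda$ and $\iota_n$, can be computed from $x_0$ and the first $k$ cells.

At the inner end, Eq.~(\ref{mirror}) gives $r_n\simeq\eta_n$ and $\Lambda_n\simeq v_nv_n^\dagger$ on the support of $\chi$. A wave $\beta_n$ incident from inside equals the wave in the closed segment minus a wave fed from the lead with amplitude $\eta_0\Pi_n^T\beta_n$. The latter changes $D_n$ and $d_n$ by $O(\|\Pi_n\|\Tr Q_n)$, which is negligible by Eq.~(\ref{S2}). In the closed segment, $\beta_{j-1}=G_j^T\beta_j$ and $\alpha_j=\eta_j\beta_j$, so the $j$th cell from the inner end contributes $O(e^{-c_1j})$ to $D_n$. Hence $r_n,\Lambda_n,D_n,d_n$ can be computed from $x_{n-k}$ and the last $k$ cells. This also shows that $D_n$ is tight.

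For these truncated quantities we apply Nagaev's Fourier argument \cite{Nagaev57}. The Fourier transform of Eq.~(\ref{compare}) with respect to $Y_n$ is a matrix element of ${\cal K}_{p+iy}^{\,n-2k-O(1)}$. Equation (\ref{char}) confines the inversion integral to $y=O(n^{-1/2})$. There the spectral gap factorizes the matrix element into an outer average, an inner average and $\exp[-n\kappa(p)-in\mu y-n\sigma^2y^2/2]$. This gives the Gaussian limit for $f_1$ with compactly supported Fourier transform, and for general $f_1$ by approximation from above and below.

Letting $k\to\infty$ with the help of Eq.~(\ref{irregular}) proves Eq.~(\ref{S4}). The same argument without $f_1$ completes Eq.~(\ref{S1}). The factorization makes $\iota$ independent of the inner data, and $\mathbb E_p\iota_n\ge c$ because $T_n$ does not depend on link $0$. The law of $r$ is absolutely continuous because the state entering the last scatterer has bounded density, and that scatterer acts on $\eta$ by a diffeomorphism.

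The same results hold for a segment read from the right. It has the same $\kappa$ and $b$, since $T$ does not depend on the direction. We write $\nu_A$ and $\nu_B$ for the two limit laws. In the whole reweighted chain $t$ is asymptotically of rank one, so $I/T$ is the product of the factors $\iota$ of its two ends, which are asymptotically independent. Therefore
\begin{equation}
\av{I^p}/\av{T^p}\to\nu_A(\iota^p)\,\nu_B(\iota^p)>0 .
\label{Ip}
\end{equation}

We can now derive Eq.~(\ref{main}). We insert $1=\sum_nw_n/\tau_\phi$ into the probability, a device familiar from the theory of extremes \cite{SY00,DY14}, and average the $n$th term over link $n$ first. Define
\[
V=\ln\frac{\min(T_A,T_B)^a}{g^{1+a}\,\tau},\qquad\text{so that}\qquad g=(T_AT_B)^p\,\tau^{-q}e^{-qV}.
\]
This identity, in which the two segments carry the same power, is what selects $p$ and $q$. It gives the exact formula
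\begin{equation}
\tau^q\Prob(I^a\tau_\phi>\tau)=\sum_{n=0}^N\av{T_n^p}\av{T_{N-n}^p}\,\mathbb E_p{\cal F}_n,\qquad
{\cal F}_n=\frac{e^{-qV}}g\Big\langle\frac{w_n}{\tau_\phi}\,\mathbf 1(I^a\tau_\phi>\tau)\Big\rangle_{\rm link},
\label{sum}
\end{equation}
where $A$ and $B$ are independent and both are reweighted.

By Eq.~(\ref{pointwise}), the averaged quantity is at most $\min(1,I^aw_n/\tau)\le\min[1,Ch_ne^V(g\rho)^{1+a}]$. Jensen's inequality and (ii) replace $h_n$ by a constant. Integrating the two bounds in Eq.~(\ref{tail}) then gives
\begin{equation}
{\cal F}_n\le Ce^{-qV}\min\left(e^{V/(1+a)},e^{V/(2+2a)}\right)\le Ce^{-c|V|},
\label{dom}
\end{equation}
because $1/(2+2a)<q<1/(1+a)$. This bound holds in every configuration, resonant or not, and separately for each $U_0$.

We next find the limit of ${\cal F}_n$ along any sequence of segments for which $V$, $Z_A$ and $Z_B$ converge, while
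\begin{equation}
T_A\to0,\qquad T_B/T_A\to0,\qquad T_A\Tr(Q_A+Q_B)\to0 .
\label{regime}
\end{equation}
The limit will hold for $\nu_A\times\nu_B$-almost all limiting data. Write the limiting $r_A$ as $\Omega\Omega^T$. Then $r_AU_0^Tr_BU_0$ is a COE matrix conjugated by $\Omega$. For almost every $U_0$ its spectrum is simple, and its unit eigenvectors are $\varphi=\Omega o$ with $o$ real and uniformly distributed.

Let $U_j=e^{i\theta_j}U_0$ be a link at which the $j$th eigenvalue equals one. The two choices $\pm U_j$ contribute equally after integration over $U_0$. Set $\psi=\overline{U_j\varphi}$, so that $r_A\bar\varphi=\varphi$ and $r_B\bar\psi=\psi$, and define
\begin{equation}
\begin{gathered}
\omega_A=\varphi^\dagger\Lambda_A\varphi,\qquad \omega_B=\psi^\dagger\Lambda_B\psi,\\
\Theta_0=2\varphi^\dagger H\varphi+\varphi^Td_A\bar\varphi,\qquad
\Theta=2\varphi^\dagger H\varphi+\varphi^TD_A\bar\varphi+\psi^TD_B\bar\psi .
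\end{gathered}
\end{equation}
The overlaps $\omega_{A,B}$ are almost surely positive, and $\Theta$ is the round-trip time of the resonant wave. Almost surely, $U_j$ is also a continuity point of $m$. Indeed, if $r_B$ were COE distributed, $\theta_j$ would be independent of $U_0$ and $U_j$ would be Haar distributed. The actual law of $r_B$ is absolutely continuous with respect to the COE.

Taking the expectation of $1-RR^\dagger=T_A\Lambda_A+O(T_B)$ in a left eigenvector gives $1-|z_j|^2\simeq T_A\omega_A$. Put $\arg z_j=T_A\omega_A\zeta/2$, so that the measure of the phase is $T_A\omega_A\,d\zeta/4\pi$. For bounded $\zeta$ one has $(1-R)^{-1}\simeq2\varphi\varphi^\dagger/[T_A\omega_A(1-i\zeta)]$. Consequently
\begin{equation}
T_A\rho\to\frac4{\omega_A(1+\zeta^2)},\qquad \frac{I}{T_B\rho}\to\omega_B\iota_A\iota_B,\qquad \frac{w_n}\rho\to\frac{\Theta_0}2,\qquad \frac{\tau_\phi}\rho\to\frac\Theta2 .
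\label{BW}
\end{equation}
In the last two limits, the waves entering $A$ and $B$ directly from the leads drop out. This follows from the Cauchy--Schwarz inequality for $Q_{A,B}\ge0$ and the last condition in Eq.~(\ref{regime}).

At fixed $U_0$, one has $g\rho=O(\zeta_0^{-2})$ outside the windows $|\zeta|\le\zeta_0$. Since $\av{\rho}_\theta=M$, that region contributes $O(\zeta_0^{-2a})$ to ${\cal F}_n$. Letting $\zeta_0\to\infty$, and using Eq.~(\ref{dom}) to integrate over $U_0$, we find that ${\cal F}_n$ tends to
\[
F(V)=e^{-qV}\sum_j\int dU_0\int m(U_j,dH)\,\frac{\Theta_0}\Theta\int\frac{\omega_A\,d\zeta}{4\pi}\;
\mathbf 1\!\left(e^V\,\frac\Theta2\,(\omega_B\iota_A\iota_B)^a\Big[\frac4{\omega_A(1+\zeta^2)}\Big]^{1+a}>1\right).
\]
The integrals over $V$ and $\zeta$ are elementary. Using $(1+a)q=1-p$ and averaging over the limiting data, we obtain
\begin{gather}
\bar F\equiv\int d\nu_A\,d\nu_B\int F\,dV=\frac{\Gamma(q/2)}{2q\sqrt\pi\,\Gamma(1-p)}\,{\cal A}\,\nu_A(\iota^p)\,\nu_B(\iota^p),\label{Fbar}\\
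{\cal A}=\int d\nu_A\,d\nu_B\sum_{j=1}^M\int dU_0\int m(U_j,dH)\,\Theta_0\Theta^{q-1}(\omega_A\omega_B)^p .
\end{gather}
The constant ${\cal A}$ is positive. It is finite because $\Theta_0\Theta^{q-1}\le\Theta_0^q\le C(1+\|H\|)$. The case $T_B\gg T_A$ interchanges $\omega_A$ and $\omega_B$, and so gives the same $\bar F$.

To perform the sum in Eq.~(\ref{sum}), consider the part with $Y_A<Y_B$, where $V=(1+a)Y_A-aY_B-u$. By Eq.~(\ref{S3}), the terms with $n>0.6N$ are $O(e^{-c\sqrt N})\av{T^p}$. By Eqs.~(\ref{S3}) and (\ref{dom}), each of the others is at most
\[
C\av{T^p}\,N^{-1/2}e^{-c|n-n_0|/\sqrt N},\qquad n_0=pN+qu/\mu .
\]
Along any sequence $u=u_N$, we may therefore take the limit term by term. We may also omit $n<\delta\sqrt N$, with an error $O(\delta)\av{T^p}$.

In the remaining terms $\av{T_n^p}\av{T_{N-n}^p}\simeq b\av{T^p}$. At bounded $V$ the conditions (\ref{regime}) hold outside a set of probability $o(N^{-1/2})$, by Eqs.~(\ref{S2}) and (\ref{S3}). Here we use that $Y_A$ is at least of order $\sqrt N$, and that $Y_B-Y_A=(Y_A-u-V)/a$ has a diverging spread. Equation (\ref{S4}) now lets us replace ${\cal F}_n$ by $\bar F$ times a delta function of $V$. At the same time $Y_A$ and $Y_B$ become independent Gaussians, with mean $\mu$ and variance $\sigma^2$ per cell.

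Their sum $Y$ has mean $\mu N$ and variance $\sigma^2N$ for every $n$, and
\[
V=(Y_A-y_*)/q,\qquad y_*=pY+qu .
\]
At $V=0$ the restriction $Y_A<Y_B$ reads $y_*<Y/2$. Given $Y$, the variable $Y_A$ is Gaussian with mean $nY/N$ and variance $\sigma^2n(1-n/N)$. As $N\to\infty$ and then $\delta\to0$, its density at $y_*$, summed over $n$, tends to $1/\mu$ if $y_*>0$ and to zero if $y_*<0$. This part of Eq.~(\ref{sum}) is therefore
\[
b\av{T^p}\,\frac{q\bar F}\mu\,\big[\Prob(0<y_*<Y/2)+o(1)\big].
\]
The condition $0<y_*<Y/2$ is equivalent to $Y>\max(2u,-u/a)$. Adding the equal part with $Y_B<Y_A$, and using Eqs.~(\ref{Ip}) and (\ref{Fbar}), proves Eq.~(\ref{main}) with
\begin{equation}
K=\frac{b\,{\cal A}}{\mu}\,\frac{\Gamma(q/2)}{\sqrt\pi\,\Gamma(1-p)} .
\label{K}
\end{equation}

We turn to the weighted phase derivative $W$, which for $M>1$ differs from $I\tau_\phi$ and can be negative. Equation (\ref{cut}) reads $t={\cal N}/\Delta$, with ${\cal N}=t_B^TU\operatorname{adj}(1-R)\,t_A$. Taking the Schur complement of the internal block of the unitary matrix that describes $A$, $B$ and the link gives
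\[
\det S=\pm\det S_A\,\det S_B\,(\det U)^2\,\bar\Delta/\Delta .
\]
Let $\partial_n$ differentiate only link $n$ and scatterer $n$. By (i), $\partial_nr_A$ and $\partial_n\arg\det S_A$ are bounded, and $\|\partial_nt_A\|\le C\|t_A\|$. Hence $\|{\cal N}\|$ and $\|\partial_n{\cal N}\|/h_n$ are at most $C\sqrt{T_AT_B}$, and $w_n=-\partial_n\arg\Delta+O(h_n)$. The contribution of $\partial_n$ to $W$ is $-I\,\partial_n\arg\Delta+O(h_nT_AT_B/|\Delta|^2)$. The derivative of $\arg\Delta$ cancels in the difference, leaving
\[
|W-I\tau_\phi|\le C\sum_nh_n\,T_AT_B/|\Delta|^2 ,
\]
where each term refers to its own cut.

For $\frac13<s<\frac12$, Eqs.~(\ref{det}) and (\ref{S1}) now give $\av{|W-I\tau_\phi|^s}\le CNe^{-\kappa(s)N}$. For any $\delta>0$, Markov's inequality yields
\[
\frac{\Prob(|W-I\tau_\phi|>\delta\tau)}{\av{I^{1/3}}\tau^{-1/3}}\le C\delta^{-s}N\exp\left\{-[\kappa(s)-\kappa(\tfrac13)]N-(s-\tfrac13)u\right\}.
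\]
For $u\ge-\mu'N$ and $s$ close to $\frac13$, the right side is exponentially small. Applying Eq.~(\ref{main}) at $(1\pm\delta)\tau$ and letting $\delta\to0$ proves Eq.~(\ref{Wlaw}).

To compare with Eq.~(\ref{old}), we evaluate $K$ for the one-channel random-phase chain \cite{Anderson80}. Its scatterers are energy independent, with reflection probability $R_1$. The phase of each link is uniform and independent of its flight time $H$, and we assume $\av{H^{-s}}<\infty$ for $0<s<1$. The factors $J_k=|G_k|^2$ of Eq.~(\ref{J}) are then independent, and $e^{-\kappa(s)}=\av{J^s}$. Averaging Eq.~(\ref{mirror}) over the mirror, with $|\tilde r_n|\to1$, gives $1/b=\int|1-e^{i\theta}|^{-2p}d\theta/2\pi=\Gamma(q)/\Gamma(1-p)^2$. The duplication formula reduces Eq.~(\ref{K}), for any $R_1$, to
\begin{equation}
K=\frac{2^{1-q}}\mu\,\big\langle2H\,(2H+D_A+D_B)^{q-1}\big\rangle,\qquad D=2\sum_{k\ge1}H_kJ_1\cdots J_k .
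\label{K1}
\end{equation}
Here $D_A$ and $D_B$ are independent copies of $D$, in which each $J_k$ is reweighted by $J_k^p$.

For $R_1\to0$, $\kappa(s)=s(1-s)R_1+O(R_1^2)$. Thus $z\simeq NR_1/2$, $\tau_\xi\simeq2\av{H}/R_1$ and $\mu\simeq qR_1$. The reweighted $\ln J_k$ have mean $-qR_1$ and variance $2R_1$ to leading order. By Donsker's theorem, $D/\tau_\xi$ converges in law to $\int_0^\infty e^{\sqrt2{\cal B}(y)-qy}dy$, where ${\cal B}$ is a standard Brownian motion. The far end of the series is controlled by its moments of order less than $q$. By Dufresne's identity \cite{Dufresne90}, this integral has the law of $1/\gamma$, where $\gamma$ has density $\gamma^{q-1}e^{-\gamma}/\Gamma(q)$.

The limit may be taken inside Eq.~(\ref{K1}). Indeed, $D$ is at least $2\sum_{k\le1/R_1}H_k$ times the smallest of the corresponding products $J_1\cdots J_k$. Jensen's and Doob's inequalities then bound the negative moments of $D/\tau_\xi$ of every order below one. For two independent gamma variables, $\gamma+\gamma'$ and $\gamma/(\gamma+\gamma')$ are independent, which gives $\av{(1/\gamma+1/\gamma')^{q-1}}=q/\Gamma(q)$. Hence
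\begin{equation}
K/\tau_\xi^{\,q}\to2^{1-q}/\Gamma(q)\qquad(R_1\to0).
\label{Kweak}
\end{equation}
For $a=1$ this is Eq.~(\ref{weak}), with the limit $N\to\infty$ taken first. Also $\mu N\simeq2z/3$ and $\sigma^2N\simeq4z$, so the window is that of Eq.~(\ref{old}).

Two checks are available. In the formal limit $a\to0$, Eq.~(\ref{Kweak}) gives $\Prob(\tau_\phi>\tau)\simeq\tau_\xi/\tau$, which is the tail of the exact distribution in Ref.~\cite{Schomerus01}, including its coefficient. Second, Ref.~\cite{BH99} estimates log-normal wings outside the window, in its Eqs.~(6) and (7). At $\ln\tau_t=-2z/3$ and $\ln\tau_t=z/3$, respectively, these equal $e^{-4z/9}\tau_t^{-4/3}$. They join the central law continuously only with the corrected amplitude.

To summarize, the $4/3$ law holds for every number of channels and every scattering strength allowed by assumptions (i) and (ii). It governs both $T\tau_\phi$ and the weighted delay of a single speckle, and its amplitude is set by the static moment $\av{I^{1/3}}$. It belongs to a family of laws, with density exponent $1+1/(1+2a)$ for $T^a\tau_\phi$, each cut off by error functions at the edges of its window. We have not determined the far wings, where Eq.~(\ref{main}) gives only an upper bound, or the rate of convergence in $N$.

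\end{document}
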